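\documentclass[11pt,english]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}

\title{Large cliques and independent sets by repeated scrambling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal asked how small $m$ can be if, in some $n$-vertex graph, every $m$ vertices contain both a clique and an independent set of size $\log n$. Alon, Buci\'c and Sudakov proved that one can take $m=2^{2^{(\log\log n)^{1/2+o(1)}}}$. We give a short and self-contained proof of their theorem, which also improves the bound to $2^{O((\log\log n)^2)}$. Our graph is grown from a single vertex by repeatedly doubling all vertices and flipping each pair with a small probability. The analysis consists of one union bound and one pigeonhole argument.
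\end{abstract}

\section{Introduction}

Two classical results, due to Erd\H{o}s and Szekeres \cite{ES} and to Erd\H{o}s \cite{E47}, say that every $n$-vertex graph has a clique or an independent set of size $0.5\log n$, and that the random graph $\G(n,1/2)$ typically has neither of size $2\log n$. Graphs whose cliques and independent sets are all small are known as \textit{Ramsey graphs}. One way to describe them is that every moderately large set of vertices spans both an edge and a non-edge.

Erd\H{o}s and Hajnal \cite{E91} asked what happens if we demand large cliques and independent sets in place of edges and non-edges. Following \cite{ABS}, we call a graph $G$ \textit{$(m,k)$-locally Ramsey} if every set of at least $m$ vertices contains both a clique and an independent set of size at least $k$, and we write $m_G(k)$ for the least integer $m$ with this property. The problem is to make $m_G(k)$ as small as possible for an $n$-vertex graph $G$. The case $k=\log n$ has received the most attention. Here Erd\H{o}s \cite{E91} asked whether $(\log n)^3$ is attainable, and Alon and Sudakov \cite{AS} proved that every $G$ has $m_G(\log n)\ge\Omega((\log n)^3/\log\log n)$. For related work on graphs with large independent sets in all small subsets, see \cite{BS}.

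The random graph only achieves a value of about $\sqrt n$. Alon, Buci\'c and Sudakov \cite{ABS} showed that one can do far better, by constructing graphs with
\begin{equation}\label{eq:abs}
m_G(\log n)\le 2^{2^{(\log\log n)^{1/2+o(1)}}}.
\end{equation}
They start from a random graph and alternate between taking lexicographic powers and \textit{scrambling}, that is, flipping pairs at random, with new parameters in each round. We are not aware of another proof of \eqref{eq:abs} or of an earlier improvement. Our main result is that a much simpler use of the same two operations gives a quasi-polylogarithmic bound.

\begin{thm}\label{thm:log-n}
For every $n$ there is an $n$-vertex graph $G$ such that
$$m_G(\log n)\le 2^{(6+o(1))(\log\log n)^2}.$$
\end{thm}

This implies \eqref{eq:abs}, since the exponent is only $2^{O(\log\log\log n)}$. The proof is the same for all clique sizes, so we give it in general.

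\begin{thm}\label{thm:general}
For all integers $n,k\ge 2$ there is an $n$-vertex graph $G$ such that
$$m_G(k)\le \big(3k\ceil{\log n}\big)^{3\ceil{\log k}}.$$
\end{thm}

In particular, we recover the general form of the theorem of Alon, Buci\'c and Sudakov \cite[Theorem 2]{ABS}, including its constant.

\begin{cor}\label{cor:abs}
Let $n\ge 4$ and $k\ge\log n$, with $k\ge3$ if $n=4$.\footnote{This proviso does not appear in \cite{ABS}. It only removes a degenerate case: for $n=4$ and $k=2$ the right-hand side is $0$, while $m_G(2)\ge3$ for every $4$-vertex graph $G$.} Then there is an $n$-vertex graph $G$ such that
$$\log\log m_G(k)\le 6\sqrt{\log\log n\,\log\log k}.$$
\end{cor}

\textbf{Notation.} Logarithms are to base $2$. To \textit{flip} a pair of vertices is to change it from an edge to a non-edge or vice versa. Two disjoint vertex sets are \textit{complete} to each other if all pairs between them are edges, and \textit{anticomplete} if none are. For a string $u$ we write $u|_j$ for its prefix of length $j$. An $n$-vertex graph is vacuously $(n+1,k)$-locally Ramsey, and induced subgraphs of $(m,k)$-locally Ramsey graphs are $(m,k)$-locally Ramsey.

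\section{Locally Ramsey graphs and repeated scrambling}

We first describe the graph. Fix integers $n,k\ge2$ and set
$$\ell:=\ceil{\log n},\qquad p:=\frac{1}{2k^2\ell},\qquad s:=8k^3\ell^2+1.$$
We build random graphs $G_0,G_1,\ldots,G_\ell$, where $G_i$ has vertex set $\{0,1\}^i$. The graph $G_0$ is a single vertex, and $G_i$ is obtained from $G_{i-1}$ as follows.
\begin{quote}
Replace each vertex $x$ by two non-adjacent copies $x0$ and $x1$, joining copies of $x$ to copies of $y$ exactly when $xy$ is an edge. Then flip every pair of vertices independently with probability $p$.
\end{quote}
Our example is $G:=G_\ell$. For $x\in\{0,1\}^i$, the vertices of $G$ with prefix $x$ form the \textit{cell} of $x$, and we say that this cell has \textit{level} $i$. The only cell of level $0$ is $V(G)$, the cells of level $\ell$ are the singletons, and each cell of level $i<\ell$ is the union of two cells of level $i+1$, its \textit{halves}.

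Here is the idea of the proof. Every large vertex set has large intersections with $s$ cells of some common level $i$, and by induction each of these intersections contains a clique. The flips made in step $i$ join many pairs of these cells. Since $p$ is small, a join between two given cliques has a good chance of surviving all the later steps. So two of our cliques will merge into one of twice the size, and $\ceil{\log k}$ such doublings give a clique of size at least $k$.

Several ingredients come from earlier work. In the language of \cite{ABS}, one step of our construction is a lexicographic product with the empty graph on two vertices, followed by a $p$-scramble. Looking for cliques in the cells which a set meets heavily is also an idea from \cite{ABS}. The use of lexicographic products for Ramsey graphs goes back to Abbott \cite{Abbott}, and building homogeneous sets by recursively joining two pieces is familiar from the work of Erd\H{o}s and Hajnal \cite{EH}. What is new is that we scramble after every single doubling of the vertex set, and use the flips themselves to join whole cliques. This lets us treat all the steps at once, in the following lemma.

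\begin{lem}\label{lem:join}
With positive probability $G$ has the following property. Whenever $Q_1,\ldots,Q_s$ are non-empty sets of size at most $k$ which lie in $s$ distinct cells of the same level, some two of them are complete to each other, and some two are anticomplete to each other.
\end{lem}

\begin{proof}
Fix a level $i\ge1$ and such sets $Q_1,\ldots,Q_s$, with $Q_a$ in the cell of $x_a\in\{0,1\}^i$, and condition on $G_{i-1}$. For $a<b$ let $E_{ab}$ be the event that
\begin{itemize}
\item[(i)] $x_ax_b$ is an edge of $G_i$, and
\item[(ii)] for all $u\in Q_a$, $v\in Q_b$ and $i<j\le\ell$, the pair $\{u|_j,v|_j\}$ is not flipped in step $j$.
\end{itemize}
If $E_{ab}$ holds, then for all $u\in Q_a$ and $v\in Q_b$ the edge $x_ax_b$ is passed down to $uv$, so $Q_a$ is complete to $Q_b$.

Condition (i) is decided by a single flip and has probability $p$ or $1-p$, so at least $p$. Condition (ii) involves at most $k^2\ell$ other flips, so it has probability at least $1-pk^2\ell=1/2$. Hence $\P(E_{ab})\ge p/2$. Moreover, $E_{ab}$ only involves pairs in which one string has prefix $x_a$ and the other has prefix $x_b$. Different events therefore involve disjoint sets of flips, and so they are mutually independent. The probability that no two of our sets are complete to each other is thus at most
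$$(1-p/2)^{\binom s2}\le e^{-ps(s-1)/4}=e^{-k\ell s}.$$
This holds for every outcome of $G_{i-1}$, so it holds unconditionally. Replacing ``edge'' by ``non-edge'' in (i) gives the same bound for anticomplete pairs.

There are $\ell$ choices for $i$. There are at most $2^{k\ell}$ choices for each $Q_a$, since it is determined by a list of $k$ vertices with repetitions allowed. By the union bound, the property fails with probability at most
$$2\ell\cdot 2^{k\ell s}e^{-k\ell s}\le 2\ell\cdot4^{-\ell}<1,$$
where we used $ks\ge5$ and $(2/e)^5<1/4$.
\end{proof}

The rest of the argument is deterministic.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix a graph $G$ with the property in Lemma \ref{lem:join}, and let $D:=2\ell(s-1)=16k^3\ell^3$.

\begin{claim*}
If $w\ge1$ and $S\subseteq V(G)$ has more than $Dw$ vertices, then there are $s$ cells of the same level, each containing more than $w$ vertices of $S$.
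\end{claim*}

\begin{proof}
Call a cell \textit{heavy} if it contains more than $w$ vertices of $S$, and \textit{light} otherwise. The cell of level $0$ is heavy and all cells of level $\ell$ are light, so every vertex lies in a light half of some heavy cell. If each of the levels $0,\ldots,\ell-1$ had at most $s-1$ heavy cells, there would be at most $2\ell(s-1)=D$ such halves. This would give $|S|\le Dw$, a contradiction.
\end{proof}

We now show by induction on $t=0,1,\ldots,\ceil{\log k}$ that every set $S$ of more than $D^t$ vertices contains a clique of size $2^t$. This is trivial for $t=0$. For $t\ge1$, the claim gives $s$ cells of the same level, each containing more than $D^{t-1}$ vertices of $S$. By induction each of these cells contains a clique of size $2^{t-1}<k$ consisting of vertices of $S$. By Lemma \ref{lem:join} two of these cliques are complete to each other, and their union is a clique of size $2^t$ in $S$.

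The same argument with anticomplete pairs finds independent sets of size $2^t$. Taking $t=\ceil{\log k}$ we obtain
$$m_G(k)\le D^{\ceil{\log k}}+1\le(3k\ell)^{3\ceil{\log k}}.$$
Since $G$ has $2^\ell\ge n$ vertices, any $n$ of them induce the required graph.
\end{proof}

Theorem \ref{thm:log-n} is the case $k=\ceil{\log n}$. It remains to compare our bound with the general one from \cite{ABS}.

\begin{proof}[Proof of Corollary \ref{cor:abs}]
Write $a:=\log\log n\ge1$ and $b:=\log\log k$. The assumptions give $k\ge\log5$, so $b>1/4$. If $a\le9b$ then any $n$-vertex graph will do, because
$$\log\log(n+1)\le a+1\le 2a\le6\sqrt{ab}.$$
Otherwise $a>9b>2$, so $k\ge\log n>4$ and $b>1$. Apply Theorem \ref{thm:general} with $\ceil k$ in place of $k$. As $3\ceil k\ceil{\log n}\le 12k^2\le k^4$ and $\ceil{\log\ceil k}\le2\log k$, we get $\log m_G(k)\le24(\log k)^2$. Hence $\log\log m_G(k)\le 2b+5\le7b\le6\sqrt{ab}$.
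\end{proof}

\textbf{Remark.} Applying the property in Lemma \ref{lem:join} to singletons shows that $G$ has no clique or independent set of size $s$. So the graphs in Theorem \ref{thm:log-n} are also good Ramsey graphs: all their cliques and independent sets have size $O((\log n)^5)$.

\section{Concluding remarks}

Let $m_n(k)$ be the minimum of $m_G(k)$ over $n$-vertex graphs $G$. Theorem \ref{thm:log-n} and the lower bound from \cite{AS} give
$$\Omega\left(\frac{(\log n)^3}{\log\log n}\right)\le m_n(\log n)\le(\log n)^{(6+o(1))\log\log n}.$$
This does not settle the question of Erd\H{o}s. It also leaves open whether $m_n(\log n)$ exceeds every fixed power of $\log n$, as Alon, Buci\'c and Sudakov suspect. The factor $\log\log n$ in our exponent is the number of times we double a clique, each doubling costing a power of $\log n$. To reach a polylogarithmic bound along these lines, one would need to merge many cliques at a time for a similar cost.

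The argument also extends to $q$ colours. In each step, let copies inherit colours, give the pairs $\{x0,x1\}$ the first colour, and then recolour each pair independently, assigning it each of the $q$ colours with probability $p=1/(2qk^2\ell)$ and leaving it alone otherwise. With $s=8qk^3\ell^2+1$, the same proof gives a $q$-colouring of the edges of $K_n$ in which every set of more than $(16qk^3\ell^3)^{\ceil{\log k}}$ vertices contains a monochromatic $K_k$ of every colour.

\end{document}
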